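\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\EE{{\mathbb E}}
\def\N{{\mathbb N}}
\def\cR{{\mathcal R}}
\def\ind{{\mathbf 1}}
\def\hpi{\widehat{\pi}}
\def\hphi{\widehat{\phi}}
\def\Ber{{\mathrm{Ber}}}
\newcommand\av[1]{\langle #1\rangle}

\title{Matchings on infinite graphs through a finite inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Lelarge and Salez (2013) proved that the normalized matching number converges along every locally convergent sequence of finite graphs, and expressed the limit through the largest solution of a local recursion. We give an elementary, self-contained proof of this theorem in little more than a page. It rests on an inequality for finite graphs: $k$ steps of the recursion determine the normalized matching number up to $O(d/\log k)$, where $d$ is the maximum degree. Neither complex analysis nor a Gibbs measure on an infinite graph is needed. A second short argument replaces $d$ by the average degree. For limits with finite mean degree, this answers a question of the same authors, and it leads directly to their formula for Galton-Watson trees.
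\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph. A set $M$ of pairwise disjoint edges is a \textit{matching}, and a vertex lying on no edge of $M$ is \textit{exposed}. The \textit{matching number} $\nu(G)$ is the largest size of a matching. We shall mostly work with the smallest possible proportion of exposed vertices,
\[
\delta(G)=1-\frac{2\nu(G)}{|V|}.
\]

Although it is defined by a global optimization, this parameter converges under the local weak convergence of Benjamini and Schramm \cite{BS} and Aldous and Steele \cite{AS}. For bounded degrees, Nguyen and Onak \cite{NO} and Elek and Lippner \cite{EL} showed this by eliminating short augmenting paths. Bordenave, Lelarge and Salez \cite{BLS} allowed arbitrary degrees and identified the limit by means of a recursion on the limiting graph. Solving it on Galton-Watson trees, they generalized the formula of Karp and Sipser \cite{KS} for Erd\H{o}s-R\'enyi graphs.

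The difficulty is that the recursion can have several solutions, and the relevant one is not a continuous function of the rooted graph. In \cite{BLS}, the monomer-dimer model at temperature $z>0$ is therefore extended to infinite graphs, using complex temperatures, Montel's theorem and analytic continuation. Its marginals are then shown to be monotone in $z$, their limit as $z\to0$ is identified with the largest solution, and the limits in temperature and volume are exchanged.

Shorter arguments are known for the existence of the limit in bounded degree. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} derive it from the Heilmann-Lieb theorem \cite{HL} on the roots of the matching polynomial, together with the locality of their power sums. Lelarge and Zhou \cite{LZ} approximate $\nu(G)$ locally by combining an entropy bound from \cite{BLS} with the correlation decay theorem of Bayati, Gamarnik, Katz, Nair and Tetali \cite{BGKNT}. The latter route is the closest to ours. Correlation decay can stand in for the complex analysis of \cite{BLS}, but the other steps listed above are then still used to reach the recursion.

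We bypass these steps by comparing, on a single finite graph, the iterates of the \textit{zero}-temperature recursion with the exposure probabilities at \textit{positive} temperature. These probabilities form a supersolution which is bounded away from zero. Since the recursion is built from a homogeneous map, a few lines show that its iterates cannot stay much above such a supersolution. The temperature has disappeared by the time we let the graph grow, and the passage to the limit involves only bounded local functions.

Section \ref{sec:res} contains the statements. The finite inequality is proved in Section \ref{sec:md}, and the theorem of \cite{BLS} is deduced in Section \ref{sec:main}. The remainder is not needed for that theorem: Section \ref{sec:avg} treats the average degree, and Section \ref{sec:gw} treats Galton-Watson trees.

\section{Results}\label{sec:res}

All graphs are simple and locally finite. A function $f(G,\circ)$ of a rooted graph is \textit{local} if, for some fixed radius, it depends only on the isomorphism class of the ball of that radius around the root $\circ$. For finite $G$, put $\av{f}_G=|V|^{-1}\sum_{v\in V}f(G,v)$. A law $\rho$ on connected rooted graphs is the \textit{random weak limit} of the finite graphs $G_n$ if $\av{f}_{G_n}\to\EE_\rho[f]$ for every bounded local $f$. The \textit{truncation} $G^d$ is obtained from $G$ by deleting every edge that meets a vertex of degree larger than $d$.

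Given a $[0,1]$-valued function $f$ of rooted graphs, connected or not, define
\[
Af(G,v)=\sum_{u\sim v}\Big(\sum_{w\sim u,\;w\neq v}f(G-v-u,w)\Big)^{-1}\in[0,\infty],
\]
where $1/0=\infty$, $1/\infty=0$ and empty sums vanish. The recursion of \cite{BLS} is
\begin{equation}\label{eq:rec}
f=\frac1{1+Af}.
\end{equation}
Its right-hand side is non-decreasing in $f$ and continuous under pointwise convergence. Hence the iterates
\[
x_0=1,\qquad x_{k+1}=\frac1{1+Ax_k}
\]
dominate every solution and decrease to the \textit{largest solution}, denoted by $\cR_*$. Each $x_k$ is local, with radius $2k$. Our goal is the main theorem of \cite{BLS}, including the description of the limit given in Section 4.2 of that paper.

\begin{theorem}[Bordenave, Lelarge and Salez]\label{th:main}
If the finite graphs $G_n=(V_n,E_n)$ have a random weak limit $\rho$, then both limits below exist and
\[
\gamma:=\lim_{n\to\infty}\frac{\nu(G_n)}{|V_n|}=\lim_{d\to\infty}\frac{1-\EE_\rho[\cR_*(G^d,\circ)]}2 .
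\]
\end{theorem}

It will follow at once from an estimate that is uniform in the size of the graph.

\begin{theorem}[The finite inequality]\label{th:finite}
For every finite graph $G$ with degrees at most $d$ and every $k\geq2$,
\begin{equation}\label{eq:finite}
0\leq\av{x_k}_G-\delta(G)\leq\frac{3d}{\log k}.
\end{equation}
\end{theorem}

When $\rho$ has bounded degrees, the truncation in Theorem \ref{th:main} has no effect. Whether it can always be dropped was left open in \cite[Section 4.2]{BLS}. We show that it can as soon as the mean degree is finite, which to our knowledge is new. We do not settle this question for infinite mean degree.

\begin{theorem}[Average degree]\label{th:avg}
Inequality \eqref{eq:finite} holds for every finite graph with $d=2|E|/|V|$. In Theorem \ref{th:main}, if $\EE_\rho[\deg(\circ)]<\infty$, then
\[
\gamma=\frac{1-\EE_\rho[\cR_*]}2.
\]
\end{theorem}

This applies directly to Galton-Watson trees. Let $\pi^a,\pi^b$ be laws on $\N$ with generating functions $\phi_a,\phi_b$ and means $m_a,m_b\in(0,\infty)$. Let $\hpi^a$ be the law with generating function $\hphi_a=\phi_a'/m_a$, and similarly for $b$. In the random tree $T_a$, the offspring law is $\pi^a$ at the root, $\hpi^b$ in odd generations and $\hpi^a$ in the remaining ones. Exchanging $a$ and $b$ defines $T_b$. The \textit{unimodular hierarchal Galton-Watson tree} is $T_a$ with probability $\lambda=m_b/(m_a+m_b)$, and $T_b$ otherwise. When $\pi^a=\pi^b$, it is the usual \textit{unimodular Galton-Watson tree}. The next statement gathers Theorems 2 and 3 of \cite{BLS}.

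\begin{theorem}[Bordenave, Lelarge and Salez]\label{th:gw}
If $\rho$ in Theorem \ref{th:main} is the law of this tree, then $\gamma=\lambda(1-\max_{[0,1]}F_a)$, where
\[
F_a(t)=\phi_a\big(1-\hphi_b(1-t)\big)-\frac{m_a}{m_b}\big(1-\phi_b(1-t)-t\phi_b'(1-t)\big).
\]
In particular, when $\phi_a=\phi_b=\phi$,
\[
\gamma=1-\frac12\max_{t\in[0,1]}\left\{t\phi'(1-t)+\phi(1-t)+\phi\Big(1-\frac{\phi'(1-t)}{\phi'(1)}\Big)\right\}.
\]
\end{theorem}

\section{The monomer-dimer model on a finite graph}\label{sec:md}

In this section all graphs are finite, and $0<z<1$.

\subsection{Local recursions}

Choose a matching $M$ of $G$ with probability $z^{U}/P_G$, where $U=|V|-2|M|$ is the number of exposed vertices and $P_G$ is the normalizing sum. The probability that $v$ is exposed is $\cR_z(G,v)=zP_{G-v}/P_G$. Since $v$ is either exposed or matched to a neighbour, $P_G=zP_{G-v}+\sum_{u\sim v}P_{G-v-u}$. Dividing by $zP_{G-v}$, and then applying the result to each $(G-v,u)$, we get the classical recursions \cite{HL,Godsil}
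\begin{align}
\frac1{\cR_z(G,v)}&=1+z^{-2}\sum_{u\sim v}\cR_z(G-v,u)\label{eq:one}\\
&=1+\sum_{u\sim v}\Big(z^2+\sum_{w\sim u,\;w\neq v}\cR_z(G-v-u,w)\Big)^{-1}.\label{eq:two}
\end{align}

\subsection{Two comparisons}

The first lemma is the key step. Its proof is the scaling argument familiar from the theory of monotone concave operators \cite{Kras}. It can be seen as a one-sided substitute for the correlation decay of \cite{BGKNT}.

\begin{lemma}[Comparison with the iterates]\label{lm:comp}
On graphs with degrees at most $d$, we have $x_k\leq\cR_z+d/(kz^2)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. We work on the whole class of such graphs, which is closed under vertex deletion. By \eqref{eq:one} and \eqref{eq:two} respectively,
\[
\cR_z\geq c:=\frac{z^2}{z^2+d}\qquad\text{and}\qquad \frac1{\cR_z}-1\leq A\cR_z .
\]
Suppose that $\cR_z\geq\theta x_k$ for some $\theta\in(0,1]$. Then $Ax_k\geq\theta A\cR_z$ by the definition of $A$, so
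\[
\cR_z\cdot(1+Ax_k)\geq\cR_z+\theta(1-\cR_z)\geq1-(1-\theta)(1-c).
\]
Thus $\cR_z\geq\theta'x_{k+1}$ with $1-\theta'=(1-\theta)(1-c)$. Starting from $\theta=c$ at $k=0$, we obtain
\[
x_k-\cR_z\leq(1-c)^{k+1}x_k\leq\Big(1+\frac{z^2}d\Big)^{-k}\leq\frac d{kz^2}.\qedhere
\]
\end{proof}

The second lemma is the entropy bound of \cite[Section 4.1]{BLS}, where a key idea is credited to Montanari and Semerjian. Jensen's inequality gives it without any monotonicity in $z$.

\begin{lemma}[Comparison with the optimum]\label{lm:ent}
For every $G$,
\[
\av{\cR_z}_G\leq\delta(G)+\frac{|E|}{|V|}\,\frac{\log2}{\log(1/z)}.
\]
\end{lemma}

\begin{proof}
There are at most $2^{|E|}$ matchings, and $P_G\geq z^{|V|\delta(G)}$. Therefore
\[
z^{-\EE[U]}\leq\EE[z^{-U}]\leq\frac{2^{|E|}}{P_G}\leq2^{|E|}z^{-|V|\delta(G)}.
\]
Take logarithms and use $\EE[U]=|V|\av{\cR_z}_G$.
\end{proof}

\subsection{Proof of Theorem \ref{th:finite}: the finite inequality}\label{sec:pf}

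As $z\to0$, $\cR_z(G,v)$ tends to the probability $\cR_0(G,v)$ that $v$ is exposed in a uniform maximum matching. By \eqref{eq:two}, $\cR_0$ solves \eqref{eq:rec} on finite graphs. Hence $\cR_0\leq x_k$ by induction on $k$, and $\delta(G)=\av{\cR_0}_G\leq\av{x_k}_G$.

For the upper bound, add the two lemmas with $z=k^{-1/4}$. Since $|E|/|V|\leq d/2$,
\[
\av{x_k}_G-\delta(G)\leq\frac d{\sqrt k}+\frac{2d\log2}{\log k}\leq\frac{3d}{\log k}.
\]
This proves the theorem.\qed

\section{The infinite-volume limit}

\subsection{Proof of Theorem \ref{th:main}: arbitrary degrees}\label{sec:main}

We truncate as in \cite{BLS}. In passing from a finite graph $G$ to $G^d$, a matching loses at most one edge per vertex of degree larger than $d$. So $0\leq\delta(G^d)-\delta(G)\leq2\av{\ind_{\deg>d}}_G$, and Theorem \ref{th:finite} applied to $G_n^d$ gives
\[
0\leq\av{x_k}_{G_n^d}-\delta(G_n)\leq\frac{3d}{\log k}+2\av{\ind_{\deg>d}}_{G_n}.
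\]
The functions $x_k(G^d,\circ)$ and $\ind_{\deg(\circ)>d}$ of $(G,\circ)$ are bounded and local. Every limit point $\delta_\infty$ of the bounded sequence $\delta(G_n)$ therefore satisfies
\begin{equation}\label{eq:lim}
0\leq\EE_\rho[x_k(G^d,\circ)]-\delta_\infty\leq\frac{3d}{\log k}+2\rho(\deg(\circ)>d).
\end{equation}
Let $k\to\infty$, using dominated convergence, and then $d\to\infty$. We find that $\EE_\rho[\cR_*(G^d,\circ)]$ converges to $\delta_\infty$. In particular the limit point is unique, and Theorem \ref{th:main} is proved.\qed

\subsection{Proof of Theorem \ref{th:avg}: the case of finite mean degree}\label{sec:avg}

The maximum degree was essential only in Lemma \ref{lm:comp}, which has the following averaged form.

\begin{lemma}[Comparison on average]\label{lm:avg}
For every finite graph $G$, $0<z<1$ and $k\geq1$,
\[
\av{x_k}_G\leq\av{\cR_z}_G+\frac{2|E|}{|V|}\,\frac1{kz^2}.
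\]
\end{lemma}

We bound the error at a vertex by a sum over the paths that start there, and then read each path backwards. Identity \eqref{eq:cd} below is of the Christoffel-Darboux type found in \cite{HL,Godsil}. The symmetry of the path weights is also used by Bencs and M\'esz\'aros \cite{BM}.

\begin{proof}
For a finite graph $H$ and a vertex $v$ with neighbours $u$, abbreviate $r=P_{H-v}/P_H$ and $r_u=P_{H-v-u}/P_{H-v}$. Then $\cR_z(H,v)=zr$, and \eqref{eq:one} reads
\begin{equation}\label{eq:unit}
zr+\sum_{u\sim v}rr_u=1.
\end{equation}
Give each simple path $\sigma=(v_1,\ldots,v_j)$, $j\geq1$, the weight $g_H(\sigma)=(P_{H-v_1-\cdots-v_j}/P_H)^2$. Splitting off the first vertex, we get by induction on the size of $H$
\begin{equation}\label{eq:cd}
\sum_{\sigma\text{ starting at }v}g_H(\sigma)=r^2\Big(1+\sum_{u\sim v}\frac{r_u}z\Big)=\frac rz\leq\frac1{z^2}.
\end{equation}

Let $S_u$ and $S'_u$ be the sums of $x_k(H-v-u,w)$ and of $\cR_z(H-v-u,w)$ over the neighbours $w\neq v$ of $u$. We claim that
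\[
x_{k+1}(H,v)\leq(zr)^2+\sum_{u\sim v}(rr_u)^2S_u,
\qquad
\cR_z(H,v)\geq(zr)^2+\sum_{u\sim v}(rr_u)^2S'_u .
\]
The first bound is trivial if some $S_u$ vanishes. Otherwise, by Cauchy-Schwarz and \eqref{eq:unit}, its right-hand side times $1+\sum_u1/S_u$ is at least $1$. The second bound follows from \eqref{eq:unit} and $r_uS'_u\leq z$, which holds because \eqref{eq:one} at $(H-v,u)$ says $r_u(z^2+S_u')=z$. Subtracting the two bounds yields
\[
(x_{k+1}-\cR_z)(H,v)\leq\sum_{u\sim v}g_H(v,u)\sum_{w\sim u,\;w\neq v}(x_k-\cR_z)(H-v-u,w).
\]
This is valid for all $H$ and all $k\geq0$. When it is iterated, the weights telescope. As $x_0-\cR_z\leq1$, we obtain for $j\geq1$
\[
(x_j-\cR_z)(G,v)\leq\sum_{\sigma=(v_1,\ldots,v_{2j}),\;v_1=v}g_G(\sigma)\deg_G(v_{2j}).
\]
Sum over $v\in V$ and $1\leq j\leq k$, and recall that $x_k\leq x_j$. A path and its reverse have the same weight, so \eqref{eq:cd} gives
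\[
k\sum_{v\in V}(x_k-\cR_z)(G,v)\leq\sum_{u\in V}\deg_G(u)\sum_{\sigma\text{ ending at }u}g_G(\sigma)\leq\frac{2|E|}{z^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:avg}]
For the first assertion, use Lemma \ref{lm:avg} instead of Lemma \ref{lm:comp} in Section \ref{sec:pf}. Next, the average degree of $G_n^d$ tends to $\EE_\rho[\deg_{G^d}(\circ)]\leq\EE_\rho[\deg(\circ)]$. Thus \eqref{eq:lim} holds with $3\EE_\rho[\deg(\circ)]$ in place of $3d$, and we may take the limits in the other order. Let $d\to\infty$, noting that $x_k(G^d,\circ)=x_k(G,\circ)$ for large $d$, and then $k\to\infty$. Dominated convergence gives $\delta_\infty=\EE_\rho[\cR_*]$.
\end{proof}

\section{Computations on Galton-Watson trees}\label{sec:gw}

By Theorem \ref{th:avg}, we only have to compute the mean of $\cR_*$ at the roots of $T_a$ and $T_b$. The exchangeability argument and the Bernoulli initial condition below come from \cite[Section 5.2]{BLS}. However, we need neither to classify the fixed points nor to truncate the degrees.

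\subsection{The distributional recursion}

Let $\mu$ be a law on $[0,1]$ and $p=\mu((0,1])$. Let $X\sim\mu$, and let each of $S,S_1,S_2,\ldots$ be the sum of a $\hpi^b$-distributed number of samples from $\mu$. All variables are independent. Consider
\[
\Big(1+\sum_{i=1}^NS_i^{-1}\Big)^{-1}.
\]
Write $\Theta\mu$ for its law when $N\sim\hpi^a$, and $h(\mu)$ for its mean when $N\sim\pi^a$. Both $\Theta$ and $h$ are non-decreasing for the stochastic order. The variable above is positive exactly when $S_1,\ldots,S_N$ all are, so
\[
\Theta\mu((0,1])=\psi(p):=\hphi_a\big(1-\hphi_b(1-p)\big).
\]
The subtrees starting at the second generation of $T_a$ are i.i.d., and each of them has i.i.d.\ copies of itself at its own second generation. At the root of such a subtree, $x_k$ thus has law $\Theta^k\Ber(1)$, where $\Ber$ denotes a Bernoulli law, and the law $\mu_*$ of $\cR_*$ satisfies $\Theta\mu_*=\mu_*$. At the root of $T_a$,
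\begin{equation}\label{eq:root}
\EE[x_{k+1}(T_a,\circ)]=h(\Theta^k\Ber(1)),\qquad\EE[\cR_*(T_a,\circ)]=h(\mu_*).
\end{equation}

\begin{lemma}[The mean at the root]\label{lm:mean}
If $\Theta\mu\leq\mu$, then $h(\mu)\geq F_a(p)$. If $\Theta\mu=\mu$, then $h(\mu)=F_a(p)$.
\end{lemma}

\begin{proof}
Put $\kappa(x,s)=x/(x+s)$ for $s>0$, and $\kappa(x,0)=0$. For $s_1,\ldots,s_n\geq0$, with $y_i=(1+\sum_{j\neq i}s_j^{-1})^{-1}$, we have
\begin{align*}
\Big(1+\sum_is_i^{-1}\Big)^{-1}+\sum_i\kappa(y_i,s_i)&=\ind\{\text{all the $s_i$ are positive}\},\\
\sum_i\kappa\Big(s_i,\sum_{j\neq i}s_j\Big)&=\ind\{\text{at least two of the $s_i$ are positive}\}.
\end{align*}
Indeed, if the indicator vanishes, so does every term on its left. Otherwise the $i$th summand is $s_i^{-1}/(1+\sum_js_j^{-1})$ in the first line and $s_i/\sum_js_j$ in the second.

Take expectations in the first line with $n\sim\pi^a$ and $s_i=S_i$, and in the second with $n\sim\pi^b$ and i.i.d.\ $s_i\sim\mu$. Let $Y\sim\Theta\mu$ be independent of $S$. Since $n\pi^a_n=m_a\hpi^a_{n-1}$, and likewise for $b$, we get
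\begin{align*}
h(\mu)+m_a\EE[\kappa(Y,S)]&=\phi_a\big(1-\hphi_b(1-p)\big),\\
m_b\EE[\kappa(X,S)]&=1-\phi_b(1-p)-p\phi_b'(1-p).
\end{align*}
Hence $h(\mu)-F_a(p)=m_a\EE[\kappa(X,S)-\kappa(Y,S)]$. Both claims follow, as $\kappa$ is non-decreasing in its first argument.
\end{proof}

\subsection{Proof of Theorem \ref{th:gw}}

The function $F_a$ is continuous on $[0,1]$, and for $0<t<1$,
\[
F_a'(t)=\frac{m_a}{m_b}\,\phi_b''(1-t)\,(\psi(t)-t).
\]
If $\phi_b''\equiv0$, then $F_a$ is constant. Otherwise $F_a'(t)$ has the sign of $\psi(t)-t$. Since $\psi$ maps $[0,1]$ continuously into itself, in both cases $F_a$ attains its maximum at some $p$ with $\psi(p)=p$.

All the laws $\mu_k=\Theta^k\Ber(p)$ give mass $p$ to $(0,1]$, and $\mu_0$ is the largest law on $[0,1]$ that does so. Thus $\mu_1\leq\mu_0$, and $\mu_{k+1}\leq\mu_k$ by induction. By \eqref{eq:root} and Lemma \ref{lm:mean},
\[
\EE[x_{k+1}(T_a,\circ)]\geq h(\mu_k)\geq F_a(p)=\max F_a .
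\]
As $k\to\infty$, the left-hand side tends to $\EE[\cR_*(T_a,\circ)]=h(\mu_*)$, which is a value of $F_a$ by the same lemma. So $\EE[\cR_*(T_a,\circ)]=\max F_a$. Defining $F_b$ by exchanging $a$ and $b$, we deduce from Theorem \ref{th:avg} that
\begin{equation}\label{eq:sym}
2\gamma=\lambda(1-\max F_a)+(1-\lambda)(1-\max F_b).
\end{equation}
Finally, set $q=\hphi_b(1-p)$, so that $p=\hphi_a(1-q)$. Then
\[
\frac{1-F_a(p)}{m_a}=\frac{1-\phi_a(1-q)}{m_a}+\frac{1-\phi_b(1-p)}{m_b}-pq=\frac{1-F_b(q)}{m_b}.
\]
This gives $(1-\max F_a)/m_a\geq(1-\max F_b)/m_b$, and equality holds by symmetry. As $\lambda m_a=(1-\lambda)m_b$, the two terms on the right of \eqref{eq:sym} are equal, and the theorem follows.\qed

\end{document}
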